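\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bP}{\mathbb P}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[An elementary construction of Ulrich bundles on surfaces]
{Existence of Ulrich bundles on polarized surfaces in positive characteristic: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ulrich bundles; Cayley-Bacharach property; Serre construction; Frobenius morphism}
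\subjclass[2020]{14J60, 14G17}

\begin{abstract}
The existence question of Eisenbud and Schreyer for Ulrich bundles has a negative answer on complex surfaces, by work of Anghel. In contrast, Pine recently proved that a polarized smooth projective surface over an algebraically closed field of characteristic $p>0$ carries Ulrich bundles of rank $2p^{2e}$ for all large $e$. His proof depends on the irreducibility of moduli spaces of stable sheaves of large discriminant. In this article, we prove the theorem without stability, moduli spaces or deformations of sheaves. We apply the Serre construction to a set of points obtained from a complete intersection, and the Cayley-Bacharach property comes from the residue theorem on a curve. The proof also gives an explicit bound for $e$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ with a very ample divisor $H$. An \emph{Ulrich bundle} on $(X,H)$ is a nonzero vector bundle $E$ whose twists $E(-H),\dots,E(-nH)$ have no cohomology. Eisenbud and Schreyer \cite{ES03} used these bundles to write Chow forms as determinants, and asked whether they always exist. Over $\mathbb C$ they do not: Anghel \cite{Ang} found counterexamples among surfaces, and Lopez \cite{Lop} in all higher dimensions.

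For surfaces in positive characteristic, the answer is affirmative. In this article, we give a short elementary proof of this result of Pine.

\begin{theorem}[{\cite[Theorem 1.1]{Pine}}]\label{thm1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $H$ be a very ample divisor on a smooth projective surface $S$ over $k$. Then $(S,H)$ carries an Ulrich bundle of rank $2p^{2e}$ for every sufficiently large integer $e$.
\end{theorem}

Pine observed that Frobenius direct image reduces Theorem \ref{thm1} to the following statement, which contains all of the difficulty.

\begin{theorem}\label{thm2}
Let $H$ be a very ample divisor on a smooth projective surface $S$ over an algebraically closed field of any characteristic. For every sufficiently large integer $m$, the pair $(S,mH)$ carries an Ulrich bundle of rank two with determinant $\omega_S(3mH)$.
\end{theorem}

Over $\mathbb C$, rank two Ulrich bundles for large $m$ were obtained by Coskun and Huizenga \cite[Theorem 4.3]{CH} from the Brill-Noether theory of moduli spaces of sheaves. In characteristic $p$, Pine modifies a stable bundle at general points to get a torsion-free sheaf without cohomology. To pass from this sheaf to a vector bundle, he invokes Langer's theorem that the moduli space is irreducible when the discriminant is large \cite[Theorem 9.5]{Lan}. Earlier, Faenzi \cite{Fae} for K3 surfaces and Casnati \cite{Cas} for regular surfaces in characteristic zero made the same passage by means of Artamkin's smoothing theorem \cite{Art}. Anghel and Chindea \cite[\S6]{AC} examined what the Serre construction alone gives for large $m$, using either general points, as in \cite{LQ}, or points on a curve. They recovered the case of complex surfaces with $p_g=q=0$.

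Our proof of Theorem \ref{thm2} uses both kinds of points together. Start with a transverse intersection $Z_0=C\cap D$ of two curves of nearly equal degree. It is the zero locus of a section of a split rank two bundle. We add a set $Y$ of general points to remove the unwanted sections, an idea taken from the works above. The union $Z_0\cup Y$ need not have the Cayley-Bacharach property, but its failure is measured by one linear form on $H^0(C,\omega_C(Z_0))$. Lemma \ref{move} shows that any such form can be cancelled by moving the points of $Z_0$ along $C$. This lemma takes the place of the theorems of Langer and Artamkin. Its proof combines the residue theorem with the tangent space computation of Terracini's lemma for secant varieties. Only textbook results are used, and Remark \ref{bound} makes the lower bounds on $m$ and $e$ explicit.

Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{secul}. Section \ref{secweak}, which is independent of the construction above, gives a shorter verification of Pine's companion result \cite[Theorems 1.2 and 1.3]{Pine} for the bundles that he defined.

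\begin{theorem}\label{thm3}
Let $H$ be a very ample divisor on a smooth projective variety $X$ of dimension $n\ge1$ over an algebraically closed field. For all large $q$, the pair $(X,qH)$ carries a weakly Ulrich bundle of rank $n!$. In characteristic $p>0$, the pair $(X,H)$ carries one of rank $n!\,p^{en}$ for all large $e$.
\end{theorem}

\section{Existence of Ulrich bundles on smooth projective surfaces}\label{secul}

Let $S$ be a smooth projective surface over an algebraically closed field $k$, with canonical divisor $K$ and a very ample divisor $H$. The characteristic is arbitrary until the proof of Theorem \ref{thm1}. All points are closed, and all topologies are Zariski topologies.

\subsection{The Cayley-Bacharach property}

For a line bundle $M$ on a projective variety and a point $z$, let $\ev_z:H^0(M)\to M|_z\cong k$ be the evaluation at $z$. It is well defined up to a nonzero scalar.

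\begin{definition}
A finite set $Z$ \emph{carries} a linear form $\varphi$ on $H^0(M)$ if
\[
\varphi=\sum_{z\in Z}\lambda_z\ev_z\qquad\text{with every }\lambda_z\neq0.
\]
The set $Z$ has the \emph{Cayley-Bacharach property} for $M$ if it carries the zero form.
\end{definition}

We need the Serre construction \cite[Theorem 5.1.1]{HL} only for reduced sets of points. We recall its proof, in which the characteristic plays no role.

\begin{lemma}\label{serre}
Let $L',L$ be line bundles on $S$, and let $Z\subset S$ be a finite set with the Cayley-Bacharach property for $M=\omega_S\otimes L\otimes L'^{-1}$. Then there is an extension
\[
0\longrightarrow L'\longrightarrow W\longrightarrow \cI_Z\otimes L\longrightarrow0
\]
with $W$ locally free.
\end{lemma}

\begin{proof}
In the exact sequence
\[
\Ext^1(\cI_Z\otimes L,L')\longrightarrow\Ext^2(L|_Z,L')\longrightarrow\Ext^2(L,L'),
\]
the second map is Serre dual to the restriction $H^0(M)\to H^0(M|_Z)$. By hypothesis, its kernel contains an element whose component at each $z\in Z$ is nonzero. Lift this element to an extension $W$. The component at $z$ is the class of the stalk of the extension in $\Ext^1_{\cO_z}(\mathfrak m_z,\cO_z)\cong\Ext^2_{\cO_z}(k,\cO_z)\cong k$. This group is generated by the Koszul extension $0\to\cO_z\to\cO_z^{\oplus2}\to\mathfrak m_z\to0$, so $W_z$ is free. Away from $Z$, the sheaf $W$ is an extension of line bundles.
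\end{proof}

The next lemma is the main step.

\begin{lemma}\label{move}
Let $C$ be a smooth connected projective curve of genus $g$, and let $Z_0=x_1+\dots+x_\ell$ be a nonzero reduced divisor with $\ell>2g-2$. Let $\Omega\subset C^\ell$ be an open neighbourhood of $x=(x_1,\dots,x_\ell)$. Then every linear form on $H^0(C,\omega_C(Z_0))$ is carried by a set of distinct points $z_1,\dots,z_\ell$ with $(z_1,\dots,z_\ell)\in\Omega$.
\end{lemma}

\begin{proof}
Trivialize $\omega_C(Z_0)$ on an open set $U\supset Z_0$, so that its sections become functions on $U$. Shrink $\Omega$ so that it lies in $U^\ell$ and avoids the diagonals. We must show that the morphism
\[
\Psi:\Omega\times(k^*)^\ell\longrightarrow H^0(C,\omega_C(Z_0))^\vee,
\qquad \Psi(z,\lambda)(s)=\sum_{i=1}^{\ell}\lambda_i\,s(z_i),
\]
is surjective.

The residue at $x_i$ identifies the fibre of $\omega_C(Z_0)$ at $x_i$ with $k$, so $\operatorname{Res}_{x_i}s=r_i\,s(x_i)$ for a constant $r_i\ne0$. Put $r=(r_1,\dots,r_\ell)$. By the residue theorem, $\Psi(x,r)=0$.

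A section $s$ annihilates the image of the differential of $\Psi$ at $(x,r)$ exactly when $s(x_i)=0$ and $r_i\,ds(x_i)=0$ for all $i$. Such a section vanishes on $2Z_0$, so it belongs to $H^0(C,\omega_C(-Z_0))$, which is zero because $\ell>2g-2$. The differential is therefore surjective. Hence $\Psi$ is smooth, and in particular open, near $(x,r)$ \cite[III, Proposition 10.4 and Exercise 9.1]{Har}.

Thus the image of $\Psi$ contains an open neighbourhood of $0$, and so a nonzero point of each line through $0$. Since $\Psi(z,t\lambda)=t\Psi(z,\lambda)$ for $t\in k^*$, the image is the whole space.
\end{proof}

\subsection{Construction of the bundles}\label{constr}

By Serre duality and Serre vanishing, we may fix $a\ge1$ such that $A=aH$ satisfies $H^1(S,\cO_S(-A))=0$. Note that $H^0(S,\cO_S(-A))=0$ as well. Let $m$ be large, and put $c=\lfloor m/2\rfloor$. By Bertini's theorem \cite[II, Theorem 8.18]{Har}, there are smooth connected curves
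\[
C\in|cH|,\qquad D\in|K+(m-c+2a)H|
\]
that meet transversally in a set $Z_0=\{x_1,\dots,x_\ell\}$. Set
\[
L=\cO_S(C+D-A),\qquad M=\cO_S(K+C+D),\qquad V=\cO_S(C-A)\oplus\cO_S(D-A).
\]
If $g$ is the genus of $C$, adjunction gives
\begin{equation}\label{adj}
M|_C\cong\omega_C(Z_0),\qquad \ell-(2g-2)=C\cdot(D-K-C)=c\,(m-2c+2a)H^2>0.
\end{equation}
The Koszul resolution of $\cI_{Z_0}$, tensored with $L$, reads
\begin{equation}\label{koszul}
0\longrightarrow\cO_S(-A)\longrightarrow V\longrightarrow\cI_{Z_0}\otimes L\longrightarrow0.
\end{equation}
For large $m$, neither $V$ nor $M(-C)=\cO_S(K+D)$ has higher cohomology. By \eqref{koszul}, the choice of $A$, and Riemann-Roch,
\[
N:=h^0(\cI_{Z_0}\otimes L)=h^0(V)=\chi(V)=\tfrac14m^2H^2+O(m),
\qquad h^0(M(-C))=\tfrac18m^2H^2+O(m).
\]
Therefore, for all large $m$,
\begin{equation}\label{ineq}
N>h^0(M(-C)).
\end{equation}

\begin{proposition}\label{points}
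There is a set $Z\subset S$ of $\ell+N$ points that has the Cayley-Bacharach property for $M$ and satisfies $H^0(S,\cI_Z\otimes L)=0$.
\end{proposition}

\begin{proof}
Regard $H^0(M(-C))$ as the space of sections of $M$ that vanish on $C$. Vanishing at a general point lowers the dimension of any nonzero space of sections of a line bundle by one. By the definition of $N$ and \eqref{ineq}, a general set $Y\subset S\setminus C$ of $N$ points therefore has two properties:
\begin{enumerate}
\item no nonzero section of $L$ vanishes on $Z_0\cup Y$;
\item for each $y\in Y$, no nonzero element of $H^0(M(-C))$ vanishes on $Y\setminus\{y\}$.
\end{enumerate}

By (2), on $H^0(M(-C))$ each of the forms $\ev_y$, $y\in Y$, is a linear combination of the others. The space of relations among them thus lies in no coordinate hyperplane. As $k$ is infinite, some relation has all its coefficients $\mu_y$ nonzero. The form $\sum\mu_y\ev_y$ on $H^0(S,M)$ then vanishes on the kernel of restriction to $C$. Hence there is a linear form $\psi$ on $H^0(C,M|_C)$ with
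\begin{equation}\label{rel}
\psi(s|_C)+\sum_{y\in Y}\mu_y\ev_y(s)=0\qquad\text{for all }s\in H^0(S,M).
\end{equation}

Let $\Omega$ be the set of $(z_1,\dots,z_\ell)\in C^\ell$ for which the evaluation map
\[
H^0(S,\cI_Y\otimes L)\longrightarrow L|_{z_1}\oplus\dots\oplus L|_{z_\ell}
\]
is injective. This set is open, and it contains $(x_1,\dots,x_\ell)$ by (1). In view of \eqref{adj}, Lemma \ref{move} gives distinct points $z_1,\dots,z_\ell$ that carry $\psi$, with $(z_1,\dots,z_\ell)\in\Omega$. Put $Z=\{z_1,\dots,z_\ell\}\sqcup Y$. By \eqref{rel}, the set $Z$ carries the zero form on $H^0(S,M)$. By the definition of $\Omega$, we have $H^0(S,\cI_Z\otimes L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $Z$ from Proposition \ref{points}. Since $M\cong\omega_S\otimes L(A)$, Lemma \ref{serre} gives a rank two vector bundle $W$ in an exact sequence
\[
0\longrightarrow\cO_S(-A)\longrightarrow W\longrightarrow\cI_Z\otimes L\longrightarrow0.
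\]
The outer terms have no sections, so $H^0(W)=0$. The set $Z$ has $N$ more points than $Z_0$, so comparison with \eqref{koszul} gives $\chi(W)=\chi(V)-N=0$.

We finish with the usual duality argument in rank two. We have $\det W\cong L(-A)\cong\omega_S(mH)$, whence $W^\vee\otimes\omega_S\cong W(-mH)$ and
\[
h^i(W(-mH))=h^{2-i}(W)\qquad(i=0,1,2).
\]
In particular, $h^2(W)=h^0(W(-mH))\le h^0(W)=0$. Since $\chi(W)=0$, also $h^1(W)=0$. Thus neither $W$ nor $W(-mH)$ has any cohomology. This means that $W(mH)$ is Ulrich with respect to $mH$. Its determinant is $\omega_S(3mH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
This deduction follows \cite{Pine}. For $e$ large, put $q=p^e$ and let $U$ be a rank two Ulrich bundle on $(S,qH)$, given by Theorem \ref{thm2}. The iterate $F^e$ of the absolute Frobenius of the smooth surface $S$ is finite and flat of degree $q^2$, and $(F^e)^*\cO_S(H)\cong\cO_S(qH)$. So $E=F^e_*U$ is a vector bundle of rank $2p^{2e}$, and by the projection formula
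\[
H^i(S,E(-jH))\cong H^i(S,U(-jqH))=0\qquad(i\ge0,\ j=1,2).\qedhere
\]
\end{proof}

\begin{remark}[An explicit bound]\label{bound}
Choose $a\ge1$ such that $|aH-K|\neq\varnothing$ and such that, for all $t\ge a$, the divisor $K+tH$ is very ample and neither $tH$ nor $K+tH$ has higher cohomology. Then Theorem \ref{thm2} holds for all $m\ge18a$, and Theorem \ref{thm1} holds whenever $p^e\ge18a$.

Indeed, here $c\ge9a$, and the only requirement of Section \ref{constr} that is not immediate is \eqref{ineq}. We have $h^0(K+D)\le h^0(D+A)=\chi(D+A)$ and $\chi(A)>0$. Using $K\cdot H\le aH^2$ and $m-c\le c+a$, Riemann-Roch gives
\begin{align*}
\chi(C-A)-\chi(A)&=\tfrac12(C-2A)\cdot(C-K)\ge\tfrac12(c-2a)(c-a)H^2,\\
\chi(D+A)-\chi(D-A)&=A\cdot(2D-K)\le a(2c+7a)H^2.
\end{align*}
Since $N=\chi(C-A)+\chi(D-A)$, we obtain $N-h^0(K+D)>\frac12(c^2-7ac-12a^2)H^2>0$.
\end{remark}

\section{Weakly Ulrich bundles on smooth projective varieties}\label{secweak}

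Let $(X,H)$ be as in Theorem \ref{thm3}.

\begin{definition}[{\cite[\S2]{ES03}}]
A vector bundle $E$ on $(X,H)$ is \emph{weakly Ulrich} if, for every integer $j$, the group $H^i(X,E(-jH))$ vanishes whenever
\begin{equation}\label{range}
i>\max(j,0)\qquad\text{or}\qquad i<\min(j-1,n).
\end{equation}
\end{definition}

We use Pine's bundles, which are pullbacks of supernatural bundles from \cite[Theorem 6.1]{ES09}, and his idea of resolving a fixed bundle by line bundles. The only change is that we take the resolutions on $\bP^n$, where Hilbert's syzygy theorem provides them. See \cite{ES11} for general vanishing bounds for tensor products on $\bP^n$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\pi:X\to\bP^n$ be a finite linear projection. It is flat, so $G=\pi_*\cO_X$ is a vector bundle. Multiplication of binary linear forms defines a finite flat map $\rho:(\bP^1)^n\to\bP^n$ of degree $n!$ with $\rho^*\cO(1)\cong\cO(1,\dots,1)$. Put
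\[
V_q=\rho_*\cO(q-1,2q-1,\dots,nq-1),\qquad B_q=\pi^*V_q.
\]
Then $B_q$ has rank $n!$, and $H^i(X,B_q(-jqH))\cong H^i(\bP^n,G\otimes V_q(-jq))$.

Let $|b|<q$. The bundle $V_q(b-jq)$ is the direct image of the line bundle of degree $(\nu-j)q+b-1$ on the $\nu$-th factor. This degree is nonnegative for $\nu>j$ and negative for $\nu<j$. By the K\"unneth formula, $H^i(V_q(b-jq))=0$ in both ranges \eqref{range}.

Resolving $G$, and dualizing a resolution of $G^\vee$, we get exact sequences
\[
0\to P_u\to\dots\to P_0\to G\to0,\qquad 0\to G\to Q^0\to\dots\to Q^v\to0,
\]
in which the terms other than $G$ are finite sums of line bundles $\cO(b)$. Let $q$ exceed $|b|$ for every $b$ that occurs, and tensor both sequences with $V_q(-jq)$. The first shows that $H^i(G\otimes V_q(-jq))=0$ for $i>\max(j,0)$, and the second shows the same for $i<\min(j-1,n)$. So $B_q$ is weakly Ulrich on $(X,qH)$.

In characteristic $p$, take $q=p^e$. As in the proof of Theorem \ref{thm1}, the sheaf $F^e_*B_q$ is locally free of rank $n!\,p^{en}$, and its twist by $-jH$ has the same cohomology as $B_q(-jqH)$. Hence it is weakly Ulrich on $(X,H)$.
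\end{proof}

\end{document}
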